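\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}[subsubsection]{Theorem}
\newtheorem{prop}[subsubsection]{Proposition}
\newtheorem{lem}[subsubsection]{Lemma}
\newtheorem{cor}[subsubsection]{Corollary}
\newtheorem{appprop}[subsection]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[subsubsection]{Definition}
\newtheorem{rem}[subsubsection]{Remark}
\newcommand{\step}[1]{\par\medskip\noindent$\bullet$ \emph{#1}\par\noindent}

\newcommand{\X}{\mathcal{X}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\Zc}{\mathcal{Z}}
\newcommand{\Bc}{\mathcal{B}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\Ec}{\mathcal{E}}
\newcommand{\Fc}{\mathcal{F}}
\newcommand{\Gc}{\mathcal{G}}
\newcommand{\Oc}{\mathcal{O}}
\newcommand{\Pc}{\mathcal{P}}
\newcommand{\Vc}{\mathcal{V}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\champic}{\mathcal{P}ic}
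\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Coker}{Coker}
\DeclareMathOperator{\Img}{Im}
\DeclareMathOperator{\Ext}{Ext}

\title{A short proof of the relative representability theorem for the Picard objects of an algebraic stack}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Raynaud and Brochard that a surjective morphism of proper algebraic stacks induces, generically on the base, a quasi-affine morphism of finite type between the Picard functors. Quasi-compactness comes from a d\'evissage of coherent sheaves, valid for vector bundles of any rank. Quasi-affineness comes from the torsion points of the kernel on one geometric fiber. An appendix proves the base change statement that we need.
\end{abstract}

\tableofcontents

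\section{Introduction}

Let $f:\X\to\Y$ be a surjective morphism of proper, finitely presented schemes or algebraic stacks over an integral scheme $S$. An invertible sheaf on $\Y$ is not determined by its pullback to $\X$, but the loss of information is limited: over a nonempty open subset of $S$, the morphism $f^*:\Pic_{\Y/S}\to\Pic_{\X/S}$ is quasi-affine and of finite type. This is due to Raynaud for schemes \cite[XII, 1.1]{SGA6}. Brochard proved it for stacks, together with a companion statement on Picard stacks \cite[2.3.2]{Br}. Combined with Chow's lemma, it carries the finiteness theorems on $\Pic^\tau$ and on N\'eron--Severi groups from the projective case to the proper case.

Raynaud's proof uses Oort's d\'evissage, non-flat descent and the representability of unramified functors (see the account in \cite{Kl}). Brochard starts from the algebraicity of the Picard stack and keeps the first two ingredients. He treats nilpotent immersions by deformation theory, extends the base to obtain geometrically reduced and connected fibers, factors $f$ into morphisms along which functions descend, and then studies descent data. Non-flat descent is also the tool used for a related question on vector bundles by Langer and Zhang \cite{LZ}.

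Our purpose is to prove Brochard's theorem in full, from the same starting point, with none of these four steps. The morphism $f$ is never factored, and nothing is required of the fibers of $\X$ and $\Y$. The main observation is that $f^*M$ determines $M\otimes f_*\Oc_\X$. If $M$ varies so that $f^*M$ stays in a bounded family, we may therefore ask for which coherent sheaves $\Fc$ the sheaves $M\otimes\Fc$ stay bounded. This property holds for all sheaves of the form $\Gc\otimes f_*\Oc_\X$, and it passes to kernels and extensions. A short noetherian induction shows that it holds for every $\Fc$, in particular for $\Oc_\Y$. Thus $f^*$ is of finite type. Its kernel is then a group of finite type, whose affineness can be tested on the geometric generic fiber by means of Chevalley's structure theorem.

\paragraph*{Contents.}
Paragraph~\ref{s:prelim} lists the results that we quote and proves the preliminary lemmas. Quasi-compactness is proved in~\ref{s:qc}, the kernel over a field is studied in~\ref{s:field}, and the theorem is stated and deduced in~\ref{s:general}. The appendix (\S\ref{s:app}) proves generic base change for $\Ext^0$ and $\Ext^1$; it uses none of the results proved before it.

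\paragraph*{Notations and conventions.}
As in \cite{LMB} and \cite{Br}, the diagonal of an algebraic stack or space is required to be quasi-compact and separated. We add the words \emph{in Artin's sense} when this requirement is dropped. For an algebraic $S$-stack $\W$, we write $\champic(\W/S)$ for the stack of invertible sheaves on $\W_T=\W\times_ST$, with $T$ a variable $S$-scheme, and $\Pic_{\W/S}$ for its \emph{fppf} sheaf of isomorphism classes. Both commute with base change. Statement numbers in \cite{Br}, \cite{BS}, \cite{HallBC}, \cite{HallOV} and \cite{Ko} are those of the arXiv versions.

To \emph{shrink} an integral scheme is to replace it by a nonempty affine open subscheme. To \emph{stratify} a noetherian scheme $T$ is to replace it by the members of a finite partition into integral affine subschemes. By noetherian induction, whatever can be achieved on every integral closed subscheme of $T$ by shrinking can be achieved on $T$ by stratifying. An example is the flatness of a coherent sheaf on a $T$-stack of finite type: apply generic flatness \cite[IV, 6.9.1]{EGA} to a smooth presentation.

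\section{The relative representability theorem}

This section proves Theorem~\ref{main}, which is \cite[2.3.2]{Br}. The two essential points are Theorem~\ref{bounded} and Proposition~\ref{kernel}. Several of the techniques are borrowed. Bounded families, and their stability under kernels and extensions, come from Grothendieck \cite[\S1]{FGA}. Lemma~\ref{devissage} is a variant of his d\'evissage \cite[III, 3.1.2]{EGA}; it can also be viewed as an elementary analogue of the descendability of proper surjections of Bhatt and Scholze \cite[\S11]{BS}. The passage from the Picard stack to the Picard functor through a gerbe follows \cite[2.1.3]{Br}. Koll\'ar uses torsion points and Chevalley's theorem to study kernels of maps between local Picard groups \cite[Lemma 18]{Ko}.

\subsection{Preliminary lemmas}\label{s:prelim}

Apart from elementary facts and limit arguments \cite[Appendix B]{Ry}, we use the following results.

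\begin{itemize}
\item[(A)] If $S$ is of finite type over $\Z$ and $\W$ is a proper flat algebraic $S$-stack, then $\champic(\W/S)$ is algebraic in Artin's sense and locally of finite type over $S$ (\cite[5.1]{Ao}, \cite[1.1]{BrPic}; see also \cite[\S8]{HallOV}).

\item[(B)] Let $\W$ be a proper algebraic stack over a noetherian ring $B$, and let $\Fc,\Gc$ be coherent on $\W$. The $B$-modules $\Ext^i_\W(\Fc,\Gc)$ are finitely generated, and $\Ext^i_\W(\Fc,-)$ commutes with filtered colimits of quasi-coherent sheaves (\cite[1.2]{Ol} and \cite[\S1]{HallBC}). In particular, proper direct images preserve coherence.

\item[(C)] In this item, stacks and spaces are algebraic in Artin's sense. If the inertia of a stack $\Pc$ is flat and of finite presentation, then its \emph{fppf} sheaf of isomorphism classes $P$ is an algebraic space, and $\Pc\to P$ is a gerbe, faithfully flat and locally of finite presentation. The \emph{fppf} quotient of an algebraic space by a free action of a flat, finitely presented group scheme is an algebraic space (\cite[10.4, 10.8]{LMB}, \cite[Tags 06QB, 06PH]{SP}).

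\item[(D)] A monomorphism of finite type between algebraic spaces is quasi-affine \cite[A.2.2]{LMB}.

\item[(E)] Over an algebraically closed field, a group algebraic space of finite type is a scheme \cite[4.2]{Ar}. If it is smooth and connected, it is an extension of an abelian variety by a smooth connected affine group (Chevalley's theorem, \cite[1.1]{Co}).
\end{itemize}

\begin{lem}\label{algebraic}
Let $S$ be integral and of finite type over $\Z$, and let $\W$ be a proper algebraic $S$-stack. After shrinking $S$, the stack $\Pc=\champic(\W/S)$ is algebraic, the sheaf $P=\Pic_{\W/S}$ is an algebraic space, and both are locally of finite type. Moreover $\pi:\Pc\to P$ is surjective and quasi-compact, with affine diagonal.
\end{lem}

\begin{proof}
By~\ref{basechange} we may assume that $\W$ is flat, and that $H^0(\W,\Oc_\W)$ is a finite free algebra whose formation commutes with base change. Its group of units $G$ is the open subscheme of an affine space where the norm is invertible, so $G$ is smooth and affine over $S$. Every object of $\Pc(T)$ has automorphism group $G_T$. By (A) and (C), $\Pc$ and $P$ are algebraic in Artin's sense and locally of finite type, and $\pi$ is \emph{fppf} locally on $P$ a base change of $BG\to S$. This gives the assertions on $\pi$.

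The diagonal $\Delta_\Pc$ is separated, since it is $\Delta_\pi$ followed by a base change of the monomorphism $\Delta_P$. To see that it is quasi-compact, let $L,M$ be invertible sheaves on $\W_T$, with $T$ of finite type over $S$. We must show that the space of isomorphisms $L\to M$ is quasi-compact, and for this we may stratify $T$. By~\ref{basechange}, the functor of homomorphisms $L\to M$ is then an affine space over $T$. The isomorphisms form an open subscheme of it because $\W$ is proper, and this subscheme is noetherian. Finally $\Delta_P\circ\pi=(\pi\times\pi)\circ\Delta_\Pc$ is quasi-compact and $\pi$ is surjective, so $\Delta_P$ is quasi-compact.
\end{proof}

\begin{defi}
Let $S$ be of finite type over $\Z$ and let $\Y$ be a proper algebraic $S$-stack. A \emph{family} on $\Y$ is a class of pairs $(s,E)$, where $s$ is a geometric point of $S$ and $E$ is a coherent sheaf on $\Y_s$. It is \emph{bounded} if there are an $S$-scheme $T$ of finite type and a coherent sheaf $\Ec$ on $\Y_T$ such that, for each member $(s,E)$, the point $s$ has a lift $t$ to $T$ with $E\simeq\Ec_t$. Operations on families are performed fiber by fiber.
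\end{defi}

A subfamily of a bounded family is bounded, and so is a finite union of bounded families. We are therefore free to stratify $T$.

\begin{lem}\label{operations}
Let $S$ be of finite type over $\Z$ and let $f:\X\to\Y$ be a morphism of proper algebraic $S$-stacks.
\begin{itemize}
\item[a)] Let $F$ and $G$ run through two bounded families on $\Y$. Then the kernels of all homomorphisms $F\to G$ form a bounded family, and so do all extensions of $F$ by $G$.
\item[b)] If $S$ is integral and $\Fc$ is coherent on $\X$, then after shrinking $S$ we have $(f_*\Fc)_s\simeq f_{s*}\Fc_s$ for all geometric points $s$.
\item[c)] The direct image of a bounded family on $\X$ is bounded.
\end{itemize}
\end{lem}

\begin{proof}
a) Taking a product over $S$, we may assume that the two families are bounded by sheaves $\Fc,\Gc$ on the same $\Y_T$. After stratifying, $T=\Spec R$ and the conclusions of~\ref{basechange} hold. For $i=0$ or $1$, choose a basis $e_1,\dots,e_n$ of $\Ext^i(\Fc,\Gc)$, and consider the class $\sum x_je_j$ over $V=\Spec R[x_1,\dots,x_n]$. For a geometric point $t$ of $T$, every element of $\Ext^i(\Fc_t,\Gc_t)$ is the value of this class at some lift of $t$ to $V$.

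For $i=1$ the class is an extension on $\Y_V$, whose middle term bounds the extensions. For $i=0$ it is a homomorphism $u:\Fc_V\to\Gc_V$. Stratify $V$ so that $\Coker u$ is flat. As $\Gc_V$ is flat, so is $\Img u$. Hence the formation of $\Ker u$ commutes with base change, and $\Ker u$ bounds the kernels.

b) Assume $S$ affine and choose a smooth presentation $\Spec B\to\Y$. The morphism $f$ is proper, so we can apply~\ref{basechange} to $\Ext^0(\Oc,\Fc)$ on $\X\times_\Y\Spec B$.

c) Let $(T,\Ec)$ bound the family. By b), we can stratify $T$ so that the formation of $f_{T*}\Ec$ commutes with passage to geometric fibers. This sheaf bounds the direct images.
\end{proof}

\subsection{Quasi-compactness (a d\'evissage argument)}\label{s:qc}

\begin{lem}\label{devissage}
Let $\Y$ be a noetherian algebraic stack and $\Bc$ a coherent commutative $\Oc_\Y$-algebra whose support is all of $\Y$. Let $\Cc$ be a class of coherent sheaves, stable under isomorphisms, extensions, and kernels of homomorphisms between its members. If $\Fc\otimes\Bc\in\Cc$ for every coherent $\Fc$, then $\Cc$ contains every coherent sheaf.
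\end{lem}

\begin{proof}
Otherwise, choose a closed substack $\Zc$ that is minimal among those carrying a coherent $\Oc_\Zc$-module $\Fc\notin\Cc$. It is nonempty since $0\in\Cc$. By minimality, a coherent $\Oc_\Zc$-module killed by a nonzero coherent ideal of $\Oc_\Zc$ belongs to $\Cc$.

If $\Zc$ is not reduced, there is a nonzero coherent ideal $J\subset\Oc_\Zc$ with $J^2=0$. It kills $J\Fc$ and $\Fc/J\Fc$, so $\Fc\in\Cc$, a contradiction.

If $\Zc$ is reduced, then $\Bc|_\Zc$ is locally free of positive rank, hence faithfully flat, over a nonempty open substack $\Vc\subset\Zc$. The $\Oc_\Zc$-module
\[
\Ec=\Ker\bigl(\Fc\otimes\Bc\longrightarrow\Fc\otimes\Bc\otimes\Bc\bigr),
\qquad x\otimes b\longmapsto x\otimes(b\otimes1-1\otimes b),
\]
belongs to $\Cc$. The natural map $u:\Fc\to\Ec$ is an isomorphism over $\Vc$, by faithful flatness. Thus $\Ker u$ and $\Coker u$ have nonzero annihilators in $\Oc_\Zc$, and they belong to $\Cc$. So does $\Img u=\Ker(\Ec\to\Coker u)$. Since $\Fc$ is an extension of $\Img u$ by $\Ker u$, we again get $\Fc\in\Cc$.
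\end{proof}

\begin{thm}\label{bounded}
Let $S$ be of finite type over $\Z$, and let $f:\X\to\Y$ be a surjective morphism of proper algebraic $S$-stacks. Let $\Sigma$ be a family of locally free sheaves on $\Y$. If $f^*\Sigma$ is bounded, then $\Sigma$ is bounded.
\end{thm}

\begin{proof}
By noetherian induction, it suffices to suppose $S$ integral and to bound the part of $\Sigma$ lying over some nonempty open subset. Let $\Cc$ be the class of coherent sheaves $\Fc$ on $\Y$ such that the family
\[
\Sigma\otimes\Fc=\{(s,M\otimes\Fc_s)\mid (s,M)\in\Sigma\}
\]
is bounded over some nonempty open subset of $S$, which may depend on $\Fc$. We want $\Oc_\Y\in\Cc$, so we check the hypotheses of~\ref{devissage} for $\Bc=f_*\Oc_\X$. This algebra is coherent, and it has full support because $f$ is surjective.

By generic flatness, a given finite exact sequence of coherent sheaves on $\Y$ remains exact on the geometric fibers over some nonempty open subset of $S$. It is still exact after tensoring with a locally free sheaf $M$. Hence $\Cc$ is stable under kernels and extensions, by~\ref{operations}~a).

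By~\ref{operations}~b) and the projection formula, over a nonempty open subset of $S$ we have
\[
M\otimes\Bc_s\simeq M\otimes f_{s*}\Oc_{\X_s}\simeq f_{s*}f_s^*M .
\]
By~\ref{operations}~c), these sheaves are bounded by some pair $(T,\Ec)$. For any coherent $\Fc$, the pair $(T,\Fc_T\otimes\Ec)$ then bounds $\Sigma\otimes(\Fc\otimes\Bc)$ over the same open subset. So $\Fc\otimes\Bc\in\Cc$.
\end{proof}

\begin{cor}\label{finitetype}
Let $S$ and $f$ be as in~\ref{bounded}, with $\X$ and $\Y$ flat over $S$. Then $f^*:\champic(\Y/S)\to\champic(\X/S)$ is of finite type.
\end{cor}

\begin{proof}
By (A), only quasi-compactness is in question. Let $\Vc$ be a quasi-compact open substack of $\champic(\X/S)$, let $\Vc'$ be its inverse image, and let $\Sigma$ be the family of all geometric points of $\Vc'$. A quasi-compact smooth presentation of $\Vc$ bounds $f^*\Sigma$. So $\Sigma$ is bounded by some $(T,\Ec)$, and by stratifying we may take $\Ec$ flat over $T$. Then $\Ec$ is invertible near each point where its restriction to the fiber is invertible. Remove from $T$ the image of the locus where $\Ec$ is not invertible, which is closed by properness. The pair still bounds $\Sigma$, and it now defines a morphism $T\to\champic(\Y/S)$ whose image contains $\Vc'$. Thus $\Vc'$ is the image of an open subset of the noetherian scheme $T$, and is quasi-compact.
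\end{proof}

\begin{rem}
In \cite{Br}, quasi-compactness is deduced from Lemma 2.1.4, according to which a monomorphism locally of finite type with locally noetherian target is quasi-affine. That statement needs a quasi-compactness hypothesis, as the inclusion of the constant group scheme $\Z$ in $\mathbb{G}_{a,\mathbb{Q}}$ shows. So some argument for quasi-compactness is needed on that route too. We will apply (D) only to a morphism already known to be quasi-compact.
\end{rem}

\subsection{The kernel over a field (a torsion argument)}\label{s:field}

\begin{prop}\label{kernel}
Let $f:\X\to\Y$ be a surjective morphism of proper algebraic stacks over an algebraically closed field $k$. Suppose that $K=\Ker(\Pic_{\Y/k}\to\Pic_{\X/k})$ is a group scheme of finite type. Then $K$ is affine.
\end{prop}

\begin{proof}
Let $p_1,p_2:\X_2=\X\times_\Y\X\to\X$ be the projections. Let $G_1$ and $G_2$ be the affine algebraic groups of units of the finite $k$-algebras $H^0(\X,\Oc)$ and $H^0(\X_2,\Oc)$. The cokernel $H$ of $p_1^*/p_2^*:G_1\to G_2$ is an affine algebraic group.

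The sheaf $K$ is associated with the presheaf $T\mapsto\Ker(\Pic(\Y_T)\to\Pic(\X_T))$. Given $M$ in this kernel, choose a trivialization $\sigma$ of $f^*M$. As $p_1^*f^*M$ and $p_2^*f^*M$ are canonically isomorphic, we can form $p_1^*\sigma/p_2^*\sigma\in G_2(T)$. Its class in $H(T)$ does not depend on $\sigma$. This defines a homomorphism $K\to H$; let $N$ be its kernel. Since $K$ is an $N$-torsor over a closed subgroup of $H$, it suffices to show that $N$ is affine. Fix a prime $\ell$ invertible in $k$.

\step{The group $N(k)$ has no element of order $\ell$.}
As $k$ is algebraically closed, sheafification does not change $k$-points. An element of $N(k)$ killed by $\ell$ is therefore given by an invertible sheaf $M$ on $\Y$, with trivializations $\tau$ of $M^{\otimes\ell}$ and $\sigma$ of $f^*M$ such that $p_1^*\sigma=p_2^*\sigma$. The ratio $\sigma^{\otimes\ell}/f^*\tau$ is a unit of the finite $k$-algebra
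\[
\{a\in H^0(\X,\Oc)\mid p_1^*a=p_2^*a\}.
\]
By Hensel's lemma it has an $\ell$-th root in this algebra. Dividing $\sigma$ by this root, we obtain $\sigma^{\otimes\ell}=f^*\tau$ and keep $p_1^*\sigma=p_2^*\sigma$.

Let $\Y'\to\Y$ be the $\mu_\ell$-torsor of sections of $M$ with $\ell$-th power $\tau$. Then $\sigma$ is a $\Y$-morphism $\X\to\Y'$. It is proper, so its image $C$ is closed. Each geometric fiber of $f$ is nonempty, and $\sigma$ is constant on it because $p_1^*\sigma=p_2^*\sigma$. Hence $C$ meets each geometric fiber of $\Y'\to\Y$ in exactly one point, and the $\ell$ translates of $C$ partition $\Y'$. So $C$ is also open, and it is a finite \'etale cover of $\Y$ of degree one (compare \cite[IX, \S3]{SGA1}). Thus $\Y'\to\Y$ has a section and $M$ is trivial.

\step{The group $N$ is affine.}
By (E), $N^0_{\mathrm{red}}$ is an extension of an abelian variety $A$ by a smooth connected affine group $L$. Multiplication by $\ell$ on $L$ is \'etale, hence surjective. So every $\ell$-torsion point of $A(k)$ lifts to an $\ell$-torsion point of $N(k)$, and is zero. Since there are $\ell^{2\dim A}$ such points, $A=0$. Thus $N_{\mathrm{red}}$ is a finite disjoint union of translates of $L$. It is affine, and therefore so is $N$.
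\end{proof}

\subsection{The general statement}\label{s:general}

\begin{thm}[Raynaud, Brochard]\label{main}
Let $f:\X\to\Y$ be a surjective morphism of proper, finitely presented algebraic stacks over an integral scheme $S$. Over a suitable nonempty open subset of $S$, the following hold.
\begin{itemize}
\item[a)] Both $\Pic_{\X/S}$ and $\Pic_{\Y/S}$ are algebraic spaces, and $f^*:\Pic_{\Y/S}\to\Pic_{\X/S}$ is quasi-affine and of finite type.
\item[b)] Both $\champic(\X/S)$ and $\champic(\Y/S)$ are algebraic stacks, and $f^*:\champic(\Y/S)\to\champic(\X/S)$ is of finite type and has affine diagonal.
\end{itemize}
\end{thm}

\begin{proof}
We may take $S$ affine. By \cite[Appendix B]{Ry}, $f$ comes from a surjective morphism of proper stacks over $S_0=\Spec R_0$, for a finitely generated subring $R_0\subset\Oc(S)$. The morphism $S\to S_0$ is dominant and the conclusions are stable under base change, so we may assume $S=S_0$. Shrink $S$ so that $\X$ and $\Y$ are flat and satisfy the conclusions of~\ref{algebraic}. This gives the algebraicity assertions. With the notation of that lemma, write $\varphi:\Pc_\Y\to\Pc_\X$ and $\psi:P_\Y\to P_\X$ for the two pullback morphisms, so that $\psi\pi_\Y=\pi_\X\varphi$.

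\step{The morphisms $\varphi$ and $\psi$ are of finite type.}
For $\varphi$ this is~\ref{finitetype}. It follows that $\psi\pi_\Y$ is quasi-compact. As $\pi_\Y$ is surjective, $\psi$ is quasi-compact, hence of finite type.

\step{After shrinking $S$, the morphism $\psi$ is quasi-affine.}
The kernel $K$ of $\psi$ is an algebraic space of finite presentation over $S$. Its geometric generic fiber is affine by (E) and~\ref{kernel}, so its generic fiber is affine by descent. After shrinking $S$, the group $K$ is therefore affine and flat. By (C), $\psi$ factors through an algebraic space:
\[
P_\Y\longrightarrow P_\Y/K\longrightarrow P_\X .
\]
The first arrow is a $K$-torsor, so it is affine. The second is a monomorphism. It is of finite type because $\psi$ is and the first arrow is an \emph{fppf} cover. By (D) it is quasi-affine, and so is $\psi$.

\step{The diagonal of $\varphi$ is affine.}
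Since $\psi$ is separated and $\pi_\Y$ has affine diagonal, $\psi\pi_\Y=\pi_\X\varphi$ has affine diagonal. This diagonal is the composite
\[
\Pc_\Y\xrightarrow{\ \Delta_\varphi\ }\Pc_\Y\times_{\Pc_\X}\Pc_\Y\longrightarrow\Pc_\Y\times_{P_\X}\Pc_\Y .
\]
The second arrow is affine, being a base change of the diagonal of $\pi_\X$. So $\Delta_\varphi$ is a morphism between stacks affine over $\Pc_\Y\times_{P_\X}\Pc_\Y$, and it is affine.
\end{proof}

\section{Appendix: Generic base change for stacks}\label{s:app}

A proper stack may have infinite cohomological dimension. As in \cite[4.4.1]{Br}, we get around this by working over a ring of finite global dimension, an idea that Brochard attributes to Vistoli. For our purpose an induction on projective dimension is enough.

\begin{appprop}\label{basechange}
Let $R$ be a domain of finite type over $\Z$, let $B$ be an $R$-algebra of finite type, and let $\Fc,\Gc$ be coherent sheaves on a proper algebraic $B$-stack $\W$. After inverting a nonzero element of $R$, the sheaves $\Fc,\Gc$ are $R$-flat and the following holds for $i=0,1$. The $R$-module $\Ext^i_\W(\Fc,\Gc)$ is free, and for every $R$-algebra $R'$ the base change map
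\[
\beta:\Ext^i_\W(\Fc,\Gc)\otimes_RR'\longrightarrow\Ext^i_{\W_{R'}}(\Fc_{R'},\Gc_{R'})
\]
is bijective.
\end{appprop}

\begin{proof}
After a first localization, $R$ is regular of some finite dimension $d$, and $\Fc,\Gc$ are $R$-flat. Extensions of $\Fc$ by $\Gc$ then stay exact under base change, which defines $\beta$ for $i=1$. For an $R$-module $N$, put
\[
E^i(N)=\Ext^i_\W(\Fc,\Gc\otimes_RN).
\]
Since $\Gc$ is flat, a short exact sequence of modules gives a long exact sequence. By (B), the $E^i$ commute with direct sums and localization, and $E^i(R)$ is a finite $B$-module. By generic freeness \cite[IV, 6.9.2]{EGA}, there is $a\neq0$ in $R$ such that $E^i(R)_a$ is free over $R_a$ for all $i\leq d+1$.

We claim that the natural map
\[
\theta^i_N:E^i(R)\otimes_RN\longrightarrow E^i(N)
\]
is bijective whenever $N$ is an $R_a$-module of projective dimension at most $e$ and $i\leq d+1-e$. For $e=0$ this holds because $N$ is a summand of a free $R_a$-module. For $e>0$, take an exact sequence $0\to N'\to Q\to N\to0$ with $Q$ free over $R_a$. By induction, $\theta_{N'}$ and $\theta_Q$ are bijective in degrees $i$ and $i+1$. As $E^{i+1}(R)_a$ is free, $E^{i+1}(N')\to E^{i+1}(Q)$ is injective. Hence
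\[
E^i(N)=\Coker\bigl(E^i(N')\to E^i(Q)\bigr)=E^i(R)\otimes_RN,
\]
which proves the claim. Taking $e=d$, we find that $\theta^0_N$ and $\theta^1_N$ are bijective for every $R_a$-module $N$.

Now let $R'$ be an $R_a$-algebra. The projection $p:\W_{R'}\to\W$ is affine, $p_*\Gc_{R'}=\Gc\otimes_RR'$, and $\theta^i_{R'}$ is the composite
\[
E^i(R)\otimes_RR'\xrightarrow{\ \beta\ }\Ext^i_{\W_{R'}}(\Fc_{R'},\Gc_{R'})\xrightarrow{\ \gamma\ }E^i(R').
\]
For $i=0$, $\gamma$ is the adjunction isomorphism. For $i=1$, it applies $p_*$ to an extension and pulls the result back along $\Fc\to p_*\Fc_{R'}$. A splitting of the new extension gives by adjunction a splitting of the original one, so $\gamma$ is injective. Since $\gamma\beta$ is bijective, $\beta$ is bijective in both cases. The case $R'=R_a$ identifies $E^i(R)_a$ with $\Ext^i_{\W_{R_a}}(\Fc_{R_a},\Gc_{R_a})$, so the statement holds over $R_a$.
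\end{proof}

\end{document}
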